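# Structured Gaussian maximum likelihood estimation at the square-root sample threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ independent centered Gaussian vectors in $\mathbb R^p$ have a precision matrix in a linear space of dimension $m$, as in a graphical model. He and Cheng (2026) showed that an unstructured Kronecker factor can be estimated, whatever its condition number, once its effective sample size exceeds a multiple of the square root of its number of parameters. We prove a square-root law for every linear structure. If $n\ge C\{m\log(2m)\}^{1/2}$, then with high probability the maximum likelihood estimator satisfies
$$d_{\rm FR}(\widehat\Theta,\Theta)\le C\sqrt{m/n},$$
uniformly over the linear space and the true precision. The order $\sqrt m$ is necessary for every estimator, even for graphs of degree three and for planar graphs. For an unknown graph of degree at most a fixed $\Delta\ge3$, the minimax Bhattacharyya risk is infinite when $n<\lfloor\sqrt p\rfloor$ and has order $p\log p/n$ when $n\gtrsim\sqrt{p\log p}$. In the tensor-normal model, sparsity of the largest factor lowers the condition-number-free threshold for that factor from $nD\asymp d_{\max}^2$ to $nD\asymp d_{\max}^{3/2}$, up to a factor $\sqrt{\log d_{\max}}$.

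## 1. Introduction

Consider the linear concentration model
$$X_i\sim N(0,\Theta^{-1}),\qquad \Theta\in\mathcal L\cap\operatorname{PD}(p),\qquad i=1,\ldots,n,\tag{1.1}$$
where $\mathcal L$ is an $m$-dimensional space of symmetric matrices (Anderson, 1970). Examples include Gaussian graphical models (Dempster, 1972) and Kronecker-sum models for tensors (Greenewald et al., 2019). Existence of the maximum likelihood estimator (MLE) has an extensive algebraic theory (Buhl, 1993; Uhler, 2012). On a planar graph, for instance, four observations suffice (Gross and Sullivant, 2018). Our question is how many observations make the estimator accurate when nothing is assumed about the eigenvalues of $\Theta$.

The closest results concern the tensor-normal model with a fixed number of unstructured factors. Its largest factor has $m\asymp d_{\max}^2$ parameters and effective sample size $nD/d_{\max}$, where $D$ is the product of the dimensions. Franks et al. (2026) obtained condition-number-free bounds when this effective size is of order $m$. He and Cheng (2026) reduced it to order $\sqrt m$. Both proofs use a group that acts transitively on the model, and sparsity destroys that symmetry. As Franks et al. point out, the guarantees for sparse factors (Tsiligkaridis et al., 2013; Zhou, 2014; Lyu et al., 2020) depend on condition numbers.

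The same division appears for vector data. The sparse precision bounds of Rothman et al. (2008) and Ravikumar et al. (2011) assume bounded eigenvalues or incoherence. Affine-invariant analyses, through self-concordance (Ostrovskii and Bach, 2021) or total variation (Devroye et al., 2020), become informative only when $n\gtrsim m$. Misra et al. (2020) recover the graph without a condition-number bound, but that is a different task from estimating the distribution.

Theorem 1 shows that $n\gtrsim\sqrt{m\log m}$ suffices in every model (1.1). Theorem 2 allows the structure to be unknown or misspecified. Theorem 3 places the threshold for finite risk between a Colin de Verdière parameter and the Gram dimension. In particular, some planar graphs need order $\sqrt p$ observations, although their MLE exists with four. Treewidth governs a related obstruction for the preconditioned lasso (Kelner et al., 2021); the lower bound here applies to all estimators.

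Whitening replaces $\mathcal L$ by an arbitrary space of the same dimension, so the proof can use only linearity and positivity. We remove a small subspace that carries too much Fisher information. Positivity then bounds the Gaussian width of a likelihood ball by a quadratic process, and decoupling bounds that process by the width itself. Such self-bounding arguments are familiar from Krahmer et al. (2014). An auxiliary sample converts the resulting localization into exponential tails for the likelihood ratio.

The results are stated in Section 2. Sections 3–6 establish the Gram, width, localization and likelihood-ratio estimates. Section 7 assembles the upper bounds, and Section 8 proves the lower bounds.

## 2. Model, geometry and main results

### 2.1. Likelihood and losses

Write $\langle A,B\rangle=\operatorname{tr}(A^TB)$ and $\mathcal L_+=\mathcal L\cap\operatorname{PD}(p)$, which is assumed nonempty. The letters $C,c$ denote positive universal constants. For a graph $G$, the space $\mathcal L_G$ consists of the symmetric matrices supported on the diagonal and the edges.

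The log-likelihood is
$$\ell(K)=\frac n2\{\log\det K-\operatorname{tr}(SK)\},\qquad S=\frac1n\sum_{i=1}^n\omega_iX_iX_i^T,\tag{2.1}$$
with $\omega_i=1$. For the tensor application we prove Theorems 1 and 2 for all deterministic weights satisfying
$$0<\omega_i\le2,\qquad \sum_i\omega_i=n.\tag{2.2}$$

For precisions $A,B$, let $\lambda_1,\ldots,\lambda_p$ be the eigenvalues of $A^{-1}B$. The Kullback–Leibler, Fisher–Rao, Bhattacharyya and Thompson losses are
$$\mathrm{KL}(A\|B)=\tfrac12\sum_i(\lambda_i-1-\log\lambda_i),\qquad d_{\rm FR}^2(A,B)=\tfrac12\sum_i\log^2\lambda_i,$$
$$d_{\rm B}^2(A,B)=\tfrac12\sum_i\log\cosh(\tfrac12\log\lambda_i),\qquad d_{\rm op}(A,B)=\max_i|\log\lambda_i|.$$
All four are invariant under congruence, and a bound on any of the first three implies a bound on $d_{\rm op}$. The quantity $2\,\mathrm{KL}(\widehat\Theta\|\Theta)$ is Stein's loss. The function $d_{\rm B}$ is a metric (Sra, 2016), and
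$$d_{\rm B}^2(A,B)\le\tfrac12\mathrm{KL}(A\|B),\qquad 8d_{\rm B}^2(A,B)\le d_{\rm FR}^2(A,B)\le\mathrm{KL}(A\|B)+\mathrm{KL}(B\|A).\tag{2.3}$$

By strict concavity, $\ell$ has at most one maximizer $\widehat\Theta$ on $\mathcal L_+$. The score equation is $\langle H,S\rangle=\langle H,\widehat\Theta^{-1}\rangle$ for $H\in\mathcal L$. It gives
$$\ell(\widehat\Theta)-\ell(K)=n\,\mathrm{KL}(\widehat\Theta\|K),\qquad K\in\mathcal L_+.\tag{2.4}$$

### 2.2. Two algebraic parameters

The *Gram dimension* $\gamma(\mathcal L)$ is the least $g$ with the following property: every positive-semidefinite matrix has the same orthogonal projection onto $\mathcal L$ as some positive-semidefinite matrix of rank at most $g$. It satisfies
$$\gamma(\mathcal L)\le\sqrt{2m},\qquad \gamma(\mathcal L_G)\le\operatorname{tw}(G)+1,\tag{2.5}$$
where tw is treewidth. The first bound is due to Barvinok (1995) and Pataki (1998). For the second, see Laurent and Varvitsiotis (2014).

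Let $\nu(\mathcal L)$ be the largest dimension of a subspace $U$ such that

- $U=\ker K_0$ for some positive-semidefinite $K_0\in\mathcal L$, and
- every quadratic form on $U$ is the restriction of a member of $\mathcal L$.

The second condition is the strong Arnold property. Thus $\nu(\mathcal L_G)$ is the parameter of Colin de Verdière (1998), except that edge entries may vanish.

### 2.3. Main theorems

Put $n_*=\{m\log(2m)\}^{1/2}$.

**Theorem 1 (MLE at the square-root threshold).** *Let the observations follow (1.1), and suppose $n\ge Cn_*$. The MLE exists and is unique almost surely. For $1\le t\le cn$, with probability at least $1-e^{-t}$,*
$$d_{\rm FR}^2(\widehat\Theta,\Theta)\le\mathrm{KL}(\widehat\Theta\|\Theta)+\mathrm{KL}(\Theta\|\widehat\Theta)\le C\,\frac{m+t}n.\tag{2.6}$$
*Moreover,*
$$\mathbb E\exp\{n\,\mathrm{KL}(\widehat\Theta\|\Theta)/4\}\le e^{Cm}.\tag{2.7}$$

The constants do not depend on $p$, $\mathcal L$ or $\Theta$. The bound is informative even when $n\ll m$. For $t\le m$, it says that all but a fraction $Cm/(\varepsilon^2np)$ of the eigenvalues of $\Theta^{-1}\widehat\Theta$ lie in $[e^{-\varepsilon},e^{\varepsilon}]$.

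**Theorem 2 (Unknown structure).** *Let $\mathcal L_1,\ldots,\mathcal L_N$ have dimension at most $m$, put $\mathcal M=\bigcup_j(\mathcal L_j)_+$, and let the true precision $\Theta$ be arbitrary. If $n\ge Cn_*$, a maximizer $\widehat\Theta$ of $\ell$ over $\mathcal M$ exists almost surely, and*
$$\mathbb E\,d_{\rm B}^2(\widehat\Theta,\Theta)\le\inf_{\Theta_0\in\mathcal M}\mathrm{KL}(\Theta\|\Theta_0)+C\,\frac{m+\log N}n.\tag{2.8}$$
*If $\Theta\in\mathcal M$, then for every $t>0$ we have $d_{\rm B}^2(\widehat\Theta,\Theta)\le C(m+\log N+t)/n$ with probability at least $1-e^{-t}$.*

**Theorem 3 (Threshold for finite risk).** *Consider (1.1) with $\omega_i=1$.*

*(a) If $n>\gamma=\gamma(\mathcal L)$, then*
$$\sup_{\Theta\in\mathcal L_+}\mathbb E\,\mathrm{KL}(\widehat\Theta\|\Theta)\le\frac{Cp\gamma\log(pn)}{n-\gamma}.$$

*(b) If $n<\nu(\mathcal L)$, then for every estimator $\widetilde\Theta$ and every $R<\infty$,*
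$$\inf_{\Theta\in\mathcal L_+}\mathbb P_\Theta\{d_{\rm op}(\widetilde\Theta,\Theta)\le R\}=0.$$
*Hence the minimax risk is infinite for each of the four losses.*

**Corollary 1 (Sparse precision matrices).** *Fix $\Delta\ge3$ and let $p$ be sufficiently large. Over all precision matrices whose graph has degree at most $\Delta$, the minimax risk for $d_{\rm B}^2$ is infinite if $n<\lfloor\sqrt p\rfloor$. It has order $p\log p/n$ if $n\ge C_\Delta\sqrt{p\log p}$.*

Now let $X_1,\ldots,X_n$ be centered Gaussian tensors with precision $\Theta_1\otimes\cdots\otimes\Theta_k$. Here $k\ge2$, the dimensions are $d_1\ge\cdots\ge d_k\ge2$, and $D=\prod_ad_a$. Assume that $\Theta_1\in\mathcal M$, with $\mathcal M$ as in Theorem 2 and $p=d_1$. The other factors are unknown and arbitrary. Each factor is identified only up to scale.

**Corollary 2 (Tensor-normal estimation below the quadratic threshold).** *For every $k$ and $\delta>0$ there are an integer $n_1=n_1(k,\delta)$ and an estimator $\widetilde\Theta_1$ with the following property. If $n\ge2n_1$ and $nD\ge Cd_1n_*$, then for $t\ge1$, with probability at least $1-\delta-e^{-t}$,*
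$$\min_{\lambda>0}d_{\rm B}^2(\widetilde\Theta_1,\lambda\Theta_1)\le C\,\frac{(m+\log N+t)\,d_1}{nD}.\tag{2.9}$$
*If $N=1$ and $t\le cnD/d_1$, the same bound holds for $d_{\rm FR}^2$.*

*In particular, for an unknown graph of bounded degree, $nD\gtrsim d_1^{3/2}\sqrt{\log d_1}$ suffices. Conversely, there is a known graph of degree at most three for which the minimax risk in (2.9) is infinite whenever $nD<d_1\lfloor\sqrt{d_1}\rfloor$.*

## 3. A Gram bound for Gaussian series

We need a matrix inequality whose dimension factor involves only the domain. The proof combines a pairing estimate in the manner of Buchholz (2001) with the method of Ahlswede and Winter (2002).

**Lemma 1.** *Let $T=\sum_sg_sC_s$, where the $g_s$ are independent standard Gaussians and the $C_s$ are linear maps from $\mathbb R^m$ to a Euclidean space. Suppose that*
$$\Big\|\sum_sC_s^TC_s\Big\|_{\rm op}\le\alpha,\qquad \Big\|\sum_sC_sC_s^T\Big\|_{\rm op}\le\beta,\qquad 0<\alpha\le\beta.$$
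*Then independent copies $T_1,\ldots,T_n$ of $T$ satisfy*
$$\mathbb E\Big\|\sum_{i=1}^nT_i^TT_i\Big\|_{\rm op}\le2n\alpha+4\beta\log m.\tag{3.1}$$

*Proof.* Wick's formula writes $\mathbb E(T^TT)^j$ as a sum over $(2j-1)!!$ pairings. Each pairing contributes
$$\sum C_{s_1}^TC_{s_2}\cdots C_{s_{2j-1}}^TC_{s_{2j}},$$
where paired indices are equal.

Read this product from right to left, and let $C_s^\#$ stand for $C_s$ or $C_s^T$. At the first member of a pair, open a new tensor factor by $x\mapsto\sum_sC_s^\#x\otimes e_s$. At the second member, close that factor by $\sum_sx_s\otimes e_s\mapsto\sum_sC_s^\#x_s$. Both operations act as the identity on the other open factors, and their composition over all positions is the contribution of the pairing.

Each operation has norm at most $\sqrt\beta$. The rightmost and leftmost have norm at most $\sqrt\alpha$. Therefore
$$\|\mathbb E(T^TT)^j\|_{\rm op}\le(2j-1)!!\,\alpha\beta^{j-1}.$$
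For $\theta=1/(4\beta)$, summing the exponential series gives
$$\|\mathbb Ee^{\theta T^TT}\|_{\rm op}\le1+(\sqrt2-1)\alpha/\beta\le e^{\alpha/(2\beta)}.$$
Repeated use of the Golden–Thompson inequality yields $\mathbb E\operatorname{tr}\exp(\theta\sum_iT_i^TT_i)\le me^{n\alpha/(2\beta)}$. Jensen's inequality now proves (3.1). ∎

We also use three standard facts. Let $g,g'$ be independent standard Gaussian vectors, and let $\|\cdot\|_q$ denote the $L^q$ norm, $q\ge1$.

First, for a bounded family of symmetric matrices $M$,
$$\Big\|\sup_M|g^TMg-\operatorname{tr}M|\Big\|_q\le2\Big\|\sup_M|g^TMg'|\Big\|_q.\tag{3.2}$$
This follows from Jensen's inequality and $g^TMg-g'^TMg'=(g+g')^TM(g-g')$.

Second, for a fixed linear map $T$ and a bounded set $\mathcal K$ in its domain,
$$\Big\|\sup_{x\in\mathcal K}|\langle Tx,g'\rangle|\Big\|_q\le\|T\|_{\rm op}\Big\|\sup_{x\in\mathcal K}|\langle x,g\rangle|\Big\|_q.\tag{3.3}$$
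Indeed, $\|T\|_{\rm op}\,g$ has the law of $T^Tg'$ plus an independent centered Gaussian vector.

Third, a nonnegative $L$-Lipschitz function $F$ satisfies
$$\|F(g)\|_q\le\mathbb EF(g)+CL\sqrt q\tag{3.4}$$
by Gaussian concentration (Boucheron et al., 2013, Chapter 5).

## 4. Gaussian width of a likelihood ball

In this section $\mathcal L$ is any $m$-dimensional space of symmetric matrices. Define
$$\phi(H)=\operatorname{tr}H-\log\det(I+H),\qquad \mathcal K_r=\{H\in\mathcal L:\ I+H\succ0,\ \phi(H)\le r\}.$$
The set $\mathcal K_r$ is compact and convex. For $H\in\mathcal K_r$, write
$$K=I+H,\qquad B=K^{1/2}-I,\qquad\text{so that}\qquad H=2B+B^2=B+K^{1/2}B.$$
Since $(\sqrt x-1)^2\le x-1-\log x$,
$$\|B\|_F^2\le r,\qquad \|H\|_F\le2\sqrt r+r.\tag{4.1}$$

Let $E_1,\ldots,E_m$ be an orthonormal basis of $\mathcal L$. Set $\tau=\{m/\log(2m)\}^{1/2}\ge1$, so that $n_*=m/\tau=\tau\log(2m)$. Let $P$ be the spectral projection of $\sum_aE_a^2$ onto its eigenvalues above $\tau$, and let $Q=I-P$. Because $\sum_aE_a^2$ has trace $m$,
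$$\operatorname{rank}P\le n_*.\tag{4.2}$$

Define $A(H)=QH(P+Q/2)$ and $A_a=A(E_a)$. Then
$$H=PHP+A(H)+A(H)^T,\qquad \|A(H)\|_F\le\|H\|_F.\tag{4.3}$$
Both sums below are at most $Q(\sum_aE_a^2)Q$, so
$$\sum_aA_aA_a^T\preceq\tau I,\qquad \sum_a(QE_aQ)^2\preceq\tau I.\tag{4.4}$$
The adjoint of the contraction $A$ is a contraction. Thus every matrix $Y$ satisfies
$$\sum_a\langle Y,A_a\rangle^2\le\|Y\|_F^2.\tag{4.5}$$

**Lemma 2 (Width bound).** *Let $G=\sum_ag_aE_a$ with independent standard Gaussian coefficients. For every $r>0$,*
$$W:=\mathbb E\sup_{H\in\mathcal K_r}|\langle H,G\rangle|\le C\big(\sqrt{mr}+r\sqrt{n_*}\big).\tag{4.6}$$

Cauchy–Schwarz and (4.1) alone would give $r\sqrt m$ in the second term, and hence the threshold $n\gtrsim m$.

*Proof.* Put $\Gamma=A(G)$. By (4.3),
$$\langle H,G\rangle=\langle H,PGP\rangle+2\langle H,\Gamma\rangle.$$
The two expressions for $H$ in terms of $B$ give
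$$|\langle H,PGP\rangle|\le2\sqrt r\,\|G\|_F+r\|PGP\|_{\rm op},\qquad |\langle H,\Gamma\rangle|\le\sqrt r\,\big(\|\Gamma\|_F+\|K^{1/2}\Gamma\|_F\big).$$
For a unit vector $u$, the Gaussian variable $u^TGu$ has variance at most one. A $1/4$-net of the unit sphere in the range of $P$ and (4.2) give $\mathbb E\|PGP\|_{\rm op}\le C\sqrt{n_*}$. Hence
$$W\le4\sqrt{mr}+Cr\sqrt{n_*}+2\sqrt{rV},\qquad V=\mathbb E\sup_{H\in\mathcal K_r}\operatorname{tr}(K\Gamma\Gamma^T).\tag{4.7}$$

The expression defining $V$ is affine in $H$, which allows us to bound it by $W$. Let $M=\mathbb E\,\Gamma\Gamma^T=\sum_aA_aA_a^T$. Then $\operatorname{tr}M\le m$ and $0\preceq M\preceq\tau I$. Since $K\preceq2I+2B^2$,
$$\operatorname{tr}(KM)\le2m+2\tau r.$$
The term $\operatorname{tr}(\Gamma\Gamma^T-M)$ has mean zero and does not involve $H$. Applying (3.2) to $\langle H,\Gamma\Gamma^T-M\rangle$ therefore gives
$$V\le2m+2\tau r+2\,\mathbb E\sup_{H\in\mathcal K_r}|\langle H\Gamma,\Gamma'\rangle|,\tag{4.8}$$
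where $\Gamma'=\sum_bg_b'A_b$ is an independent copy of $\Gamma$.

Because $QA_a=A_a$, we can write $\langle H\Gamma,\Gamma'\rangle=\langle TH,g'\rangle$, where $T=\sum_ag_aC_a$ maps $\mathcal L$ to $\mathbb R^m$ and
$$(C_aH)_b=\langle QHQA_a,A_b\rangle.$$
We check the two hypotheses of Lemma 1. By (4.5) and the first part of (4.4),
$$\sum_a\|C_aH\|_2^2\le\sum_a\|QHQA_a\|_F^2\le\tau\|H\|_F^2.$$
For $x\in\mathbb R^m$, put $A_x=\sum_bx_bA_b$. By (4.5) and the second part of (4.4),
$$\sum_a\|C_a^Tx\|_F^2=\sum_{j=1}^m\sum_a\langle A_a,QE_jQA_x\rangle^2\le\sum_{j=1}^m\|QE_jQA_x\|_F^2\le\tau\|x\|_2^2.$$
Lemma 1, with one copy and $\alpha=\beta=\tau$, gives $\mathbb E\|T\|_{\rm op}^2\le4n_*$.

Condition on $g$ in (4.8) and apply (3.3). This gives
$$V\le2m+2\tau r+4\sqrt{n_*}\,W.$$
Since $\tau\le2n_*$, substitution in (4.7) yields
$$W\le C\big\{\sqrt{mr}+r\sqrt{n_*}+(r\sqrt{n_*}\,W)^{1/2}\big\}.$$
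The width $W$ is finite, so solving this inequality proves (4.6). ∎

## 5. Localization of the maximum likelihood estimator

Replacing $X_i$ by $\Theta^{1/2}X_i$ and $\mathcal L$ by $\Theta^{-1/2}\mathcal L\Theta^{-1/2}$ preserves $m$ and all the losses. In this section we may therefore assume that $\Theta=I\in\mathcal L$.

**Lemma 3.** *If $\sup_{H\in\mathcal K_r}|\langle H,S-I\rangle|\le r/4$, then the MLE exists and*
$$\mathrm{KL}(\widehat\Theta\|I)+\mathrm{KL}(I\|\widehat\Theta)\le r/8.$$

*Proof.* The function
$$\frac2n\{\ell(I)-\ell(I+H)\}=\phi(H)+\langle H,S-I\rangle$$
is convex and vanishes at zero. It is at least $3r/4$ on the boundary of $\mathcal K_r$ in $\mathcal L$. It therefore has a global minimizer $H$ inside $\mathcal K_r$. For $\widehat\Theta=I+H$, the score equation in the direction $H$ gives
$$\operatorname{tr}(\widehat\Theta+\widehat\Theta^{-1}-2I)=\langle H,I-\widehat\Theta^{-1}\rangle=\langle H,I-S\rangle\le r/4.$$
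The left side is twice the sum of the two divergences. ∎

**Lemma 4.** *Assume (2.2), $n\ge Cn_*$ and $1\le t\le cn$. With probability at least $1-e^{-t}$, the MLE exists and satisfies (2.6).*

*Proof.* Put $\widetilde A(H)=A(H)+PHP/2$. Then $H=\widetilde A(H)+\widetilde A(H)^T$ and $\|\widetilde A(H)\|_F\le\|H\|_F$. Let $X'=(X_1',\ldots,X_n')$ be an independent standard Gaussian $p\times n$ matrix, and define
$$\rho=\sup\{\|\widetilde A(H)X'\|_F:\ H\in\mathcal L,\ \|H\|_F\le1\}.$$

The map $H\mapsto A(H)X_i'$ is a Gaussian series with coefficients $C_s:H\mapsto A(H)e_s$. By (4.3) and (4.4),
$$\sum_sC_s^TC_s\preceq I,\qquad \sum_sC_sC_s^T=\sum_aA_aA_a^T\preceq\tau I.$$
Also, $\|PHPX'\|_F\le\|H\|_F\|PX'\|_{\rm op}$, and the standard Gaussian matrix bound gives $\mathbb E\|PX'\|_{\rm op}\le\sqrt n+\sqrt{n_*}$. Lemma 1 now yields
$$\mathbb E\rho\le(2n+4\tau\log m)^{1/2}+\sqrt n+\sqrt{n_*}\le C\sqrt n.$$
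As $\rho$ is $1$-Lipschitz in $X'$, (3.4) gives $\|\rho\|_t\le C\sqrt n$ for $t\le n$.

Let
$$\zeta=\sup_{H\in\mathcal K_r}|\langle H,S-I\rangle|,\qquad \xi=\sup_{H\in\mathcal K_r}|\langle H,G\rangle|.$$
Apply (3.2) and split $H$ into $\widetilde A(H)$ and its transpose. The two resulting processes have the same law. Conditioning on $X'$ and using (3.3) and $\omega_i\le2$, we obtain
$$\|\zeta\|_t\le\frac4n\Big\|\sup_{H\in\mathcal K_r}\Big|\sum_i\omega_iX_i^T\widetilde A(H)X_i'\Big|\Big\|_t\le\frac8n\|\rho\|_t\|\xi\|_t.$$
By (3.4) and (4.1), $\|\xi\|_t\le W+C\sqrt t(\sqrt r+r)$. Lemma 2 and Markov's inequality show that, with probability at least $1-e^{-t}$,
$$\zeta\le C\Big\{\frac{(m+t)r}n\Big\}^{1/2}+Cr\Big(\frac{n_*+t}n\Big)^{1/2}.$$

Take $r=C_1(m+t)/n$, with $C_1$ large enough that the first term is at most $r/8$. The hypotheses on $n$ and $t$, with suitable constants, make the second term at most $r/8$. Lemma 3 and (2.3) finish the proof. ∎

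## 6. Likelihood-ratio tails from an auxiliary sample

Lemma 4 covers only $t\le cn$, whereas a union bound over sparse graphs needs $t$ of order $p\log p$. This section extends the range. We first record the standard generic-rank criterion for existence; compare Uhler (2012).

**Lemma 5.** *Let $n\ge\gamma(\mathcal L)$ and let the $p\times n$ data matrix $X$ have a density. Then $\ell$ attains its maximum on $\mathcal L_+$ almost surely.*

*Proof.* Let $\pi_{\mathcal L}$ be orthogonal projection onto $\mathcal L$. The image of $X\mapsto\pi_{\mathcal L}(XX^T)$ contains the open set $\pi_{\mathcal L}\{\operatorname{PD}(p)\}$. By Sard's theorem, the differential is onto at some point. Its minors are polynomials, so it is onto almost everywhere.

The adjoint of the differential is $H\mapsto2HX$. Thus, almost surely, $HX\ne0$ for every nonzero $H\in\mathcal L$. By compactness there is then a number $a>0$ with $\operatorname{tr}(SK)\ge a\operatorname{tr}K$ on $\mathcal L_+$. The superlevel sets of $\ell$ are consequently compact. ∎

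Fix an integer $n_0$ and $\varepsilon>0$. For $y\in\mathbb R^{p\times n_0}$, let $\psi(y)$ be the unweighted MLE computed from the columns of $y$. Define
$$\mathcal E(K)=\{y:\ \psi(y)\text{ exists and }\mathrm{KL}(K\|\psi(y))\le\varepsilon\},\qquad \pi(K)=\mathbb P_\Theta\{Y\in\mathcal E(K)\},$$
where $Y$ consists of $n_0$ observations from the true distribution. Put
$$\Lambda=\ell(\widehat\Theta)-\ell(\Theta)=n\,\mathrm{KL}(\widehat\Theta\|\Theta).$$
The next lemma is a mixture argument of the type used by Barron and Cover (1991) and Zhang (2006). Here the mixing law is the law of $\psi(Y)$.

**Lemma 6.** *Suppose that $\widehat\Theta$ exists almost surely, and that $\theta>0$ satisfies $\theta\omega_i\le1$ for all $i$. Then*
$$\mathbb E\{e^{\theta\Lambda}\pi(\widehat\Theta)\}\le e^{\theta n\varepsilon}.\tag{6.1}$$

*Proof.* Let $f_K$ be the centered Gaussian density with precision $K$. For fixed $K$, Hölder's inequality gives
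$$\mathbb Ee^{\theta\{\ell(K)-\ell(\Theta)\}}=\prod_i\int f_K^{\theta\omega_i}f_\Theta^{1-\theta\omega_i}\le1.$$
Take $K=\psi(Y)$, with $Y$ independent of the data, and integrate over the event that $\psi(Y)$ exists. On the smaller event $Y\in\mathcal E(\widehat\Theta)$, identity (2.4) gives
$$\ell\{\psi(Y)\}-\ell(\Theta)=\Lambda-n\,\mathrm{KL}(\widehat\Theta\|\psi(Y))\ge\Lambda-n\varepsilon.$$
Restricting the integral to this event proves (6.1). ∎

## 7. Proofs of the upper bounds

*Proof of Theorem 1.* Almost-sure existence follows from (2.5) and Lemma 5. Inequality (2.6) is Lemma 4.

For (2.7), take $n_0=\lfloor n/8\rfloor$ and $\varepsilon=Cm/n$. Lemma 4 holds at every true precision. Applied at $K\in\mathcal L_+$ with $t=1$, it gives
$$\mathbb P_K\{Y\in\mathcal E(K)\}\ge1/2.$$
The data-processing inequality for this event implies
$$n_0\,\mathrm{KL}(K\|\Theta)\ge\tfrac12\log\{1/\pi(K)\}-\log2.$$
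This inequality is deterministic and holds for all $K$, so we may set $K=\widehat\Theta$. It gives $\pi(\widehat\Theta)\ge e^{-\Lambda/4}/4$. Lemma 6 with $\theta=1/2$ now gives $\mathbb Ee^{\Lambda/4}\le4e^{n\varepsilon/2}\le e^{Cm}$. ∎

*Proof of Theorem 2.* Lemma 5 gives a maximizer in each $(\mathcal L_j)_+$. The space $\mathcal L_j+\mathbb R\Theta$ contains the truth and has dimension at most $m+1$. Let $\overline\Theta_j$ be its MLE, and put
$$\Lambda_*=\max_j\{\ell(\overline\Theta_j)-\ell(\Theta)\}.$$
By (2.7),
$$\mathbb Ee^{\Lambda_*/4}\le Ne^{Cm}.\tag{7.1}$$

Choose $j$ with $\widehat\Theta\in\mathcal L_j$, and let $\Theta_0\in\mathcal M$. Use the triangle inequality for $d_{\rm B}$, then (2.3), (2.4) and $\ell(\widehat\Theta)\ge\ell(\Theta_0)$. These give
$$d_{\rm B}^2(\widehat\Theta,\Theta)\le\mathrm{KL}(\overline\Theta_j\|\widehat\Theta)+\mathrm{KL}(\overline\Theta_j\|\Theta)\le\frac{2\Lambda_*+\ell(\Theta)-\ell(\Theta_0)}n.$$
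The expectation of $\ell(\Theta)-\ell(\Theta_0)$ is $n\,\mathrm{KL}(\Theta\|\Theta_0)$. Jensen's inequality in (7.1) proves (2.8). Markov's inequality, with $\Theta_0=\Theta$, proves the tail bound. ∎

*Proof of Theorem 3(a).* We apply Lemma 6 with $n_0=\gamma$, $\varepsilon=1/n$ and $\theta=1$. Fix $K\in\mathcal L_+$. By the definition of $\gamma$, there is $Y_0\in\mathbb R^{p\times\gamma}$ such that
$$\langle H,Y_0Y_0^T\rangle=\gamma\langle H,K^{-1}\rangle,\qquad H\in\mathcal L.\tag{7.2}$$
Consider the ellipsoid
$$\mathcal Y=\{Y_0+K^{-1/2}F:\ \|F\|_F\le\eta\},\qquad \eta=\frac1{36\sqrt{pn}}.$$

We first show that $\mathcal Y\subset\mathcal E(K)$. By (7.2), $\|K^{1/2}Y_0\|_F^2=\gamma p$. For $y\in\mathcal Y$, put $S_y=K^{1/2}yy^TK^{1/2}/\gamma$. Every $H\in K^{-1/2}\mathcal LK^{-1/2}$ then satisfies
$$|\langle H,S_y-I\rangle|\le\frac{2\eta\sqrt{\gamma p}+\eta^2}\gamma\|H\|_F\le\frac{\|H\|_F}{12\sqrt n}.$$
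By (4.1), Lemma 3 applies with $r=1/n$, which proves the inclusion.

We next bound the probability of $\mathcal Y$ under $\Theta$. Let $a=\operatorname{tr}(\Theta K^{-1})$. By (7.2), every $y\in\mathcal Y$ satisfies
$$\|\Theta^{1/2}y\|_F^2\le(\sqrt\gamma+\eta)^2a\le(\gamma+1/4)a.$$
The volume of $\mathcal Y$ is at least $(\det K)^{-\gamma/2}(\eta/\sqrt{p\gamma})^{p\gamma}$. Also $a\le4\,\mathrm{KL}(K\|\Theta)+2p$, because $2\log x\le x$. Multiplying the volume by the least value of the Gaussian density on $\mathcal Y$ gives
$$\begin{aligned}\log\pi(K)&\ge\frac\gamma2\log\det(\Theta K^{-1})-\frac{\gamma a}2-\frac a8-Cp\gamma\log(pn)\\&\ge-(\gamma+\tfrac12)\,\mathrm{KL}(K\|\Theta)-Cp\gamma\log(pn).\end{aligned}$$

Lemmas 5 and 6 now yield
$$\mathbb E\exp\{(n-\gamma-\tfrac12)\,\mathrm{KL}(\widehat\Theta\|\Theta)\}\le\exp\{Cp\gamma\log(pn)\}.$$
Jensen's inequality completes the proof. ∎

*Proof of the upper bounds in Corollary 2.* We use the factorwise Thompson corollary of He and Cheng (2026) in the following form. In the unstructured tensor-normal model, suppose that $u\ge1$ and $nD\ge Ck^2d_{\max}^2u^2$. Outside an event of probability at most
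$$Cke^{-cu^2}+k^2\{c\sqrt{nD}/(kd_{\max})\}^{-c},$$
the MLE exists, and each of its factors is within Thompson distance $Cud_{\max}/\sqrt{nD}$ of a multiple of the true factor.

Take the first $n_1$ observations and keep only the first $d_2$ indices of mode one. These subtensors are tensor-normal, with unchanged factors in modes $2,\ldots,k$. Their largest dimension is $d_2$, and the product of their dimensions is at least $d_2^2$. Choose $u$ and then $n_1$ large in terms of $k$ and $\delta$. With probability at least $1-\delta$, we obtain an estimate $\widehat\Psi$ within Thompson distance $1/3$ of a multiple of $\Psi=\Theta_2\otimes\cdots\otimes\Theta_k$.

Flatten each remaining observation into a $d_1\times(D/d_1)$ matrix, and set
$$S=\frac1{n'}\sum_{i>n_1}X_i\widehat\Psi X_i^T,\qquad n'=\frac{(n-n_1)D}{d_1}\ge\frac{nD}{2d_1}.$$
Condition on a successful $\widehat\Psi$ and diagonalize $\Psi^{-1/2}\widehat\Psi\Psi^{-1/2}$. Let $\bar w$ be the mean of its eigenvalues. Then $S$ has the law in (2.1) for $n'$ observations with precision $\Theta_1/\bar w$. The weights are the eigenvalues divided by $\bar w$, each repeated $n-n_1$ times. They satisfy (2.2), since $e^{2/3}<2$.

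Let $\widetilde\Theta_1$ maximize the resulting likelihood over $\mathcal M$. Theorems 1 and 2 give the stated bounds. For graphs of degree at most $\Delta$ on $p$ vertices,
$$m\le(\Delta+1)p,\qquad \log N\le\Delta p\log p,\tag{7.3}$$
which gives the threshold $d_1^{3/2}\sqrt{\log d_1}$. ∎

## 8. Information-theoretic comparison

*Proof of Theorem 3(b).* Let $K_0$ and $U$ be as in Section 2.2, with $s=\dim U\ge n+1$. We show that the model approaches the unstructured model on $U$, in which the determinant cannot be estimated.

Identify $U$ with $\mathbb R^s$. For $b\in\mathbb R^{s-1}$ and $\sigma>0$, let $A_{b,\sigma}$ be the precision of $(z,b^Tz+\sigma z')$, where $(z,z')$ is standard Gaussian. Then $\det A_{b,\sigma}=\sigma^{-2}$.

Give $b$ the prior $N(0,I)$. Let $Z$ be the $(s-1)\times n$ matrix formed by the first $s-1$ coordinates of the observations. Given $Z$, the vector of last coordinates has law $N(0,Z^TZ+\sigma^2I_n)$. Since $n\le s-1$, the matrix $Z^TZ$ is almost surely invertible. The mixture law of the sample therefore converges in total variation as $\sigma\to0$.

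Choose a linear map $H$ from forms on $U$ to $\mathcal L$ such that $H(A)$ restricts to $A$. Put
$$\Theta_{b,\sigma,\lambda}=\lambda K_0+H(A_{b,\sigma}),\qquad J_\lambda=I_U\oplus\lambda^{-1/2}I_{U^\perp}.$$
If $K_1\succ0$ is the restriction of $K_0$ to $U^\perp$, then
$$J_\lambda\Theta_{b,\sigma,\lambda}J_\lambda\longrightarrow A_{b,\sigma}\oplus K_1\qquad(\lambda\to\infty).\tag{8.1}$$
In particular, for each $b$ and $\sigma$ the matrix $\Theta_{b,\sigma,\lambda}$ is eventually positive definite. Whenever it is not, replace it by a fixed member of $\mathcal L_+$.

Let $\mathbb Q_{\sigma,\lambda}$ be the mixture law of $(J_\lambda^{-1}X_i)_{i\le n}$. By (8.1) and dominated convergence, $\mathbb Q_{\sigma,\lambda}$ converges in total variation to a law $\mathbb Q_\sigma$ as $\lambda\to\infty$. By the regression calculation above, $\mathbb Q_\sigma$ converges in total variation to a law $\mathbb Q_0$ as $\sigma\to0$. Furthermore, the function
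$$h_\lambda(K)=\log\det(J_\lambda KJ_\lambda)-\log\det K_1$$
satisfies $h_\lambda(\Theta_{b,\sigma,\lambda})\to-2\log\sigma$ for every $b$.

Fix an integer $q$. Choose $\sigma_1,\ldots,\sigma_q$ so that each $\mathbb Q_{\sigma_j}$ is within $1/q$ of $\mathbb Q_0$ and $|\log\sigma_i-\log\sigma_j|>pR+1$ for $i\ne j$. Then choose $\lambda$ so large that, for every $j$,

- $\mathbb Q_{\sigma_j,\lambda}$ is within $2/q$ of $\mathbb Q_0$, and
- $|h_\lambda(\Theta_{b,\sigma_j,\lambda})+2\log\sigma_j|\le1$ with prior probability at least $1-1/q$.

The $q$ events $\{|h_\lambda(\widetilde\Theta)+2\log\sigma_j|\le pR+1\}$ are disjoint. One of them has $\mathbb Q_0$-probability at most $1/q$. Matrices at Thompson distance at most $R$ have log determinants differing by at most $pR$. For that $j$, the prior average of $\mathbb P_\Theta\{d_{\rm op}(\widetilde\Theta,\Theta)\le R\}$ is thus at most $4/q$. Let $q\to\infty$. ∎

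**Proposition 1 (Models attaining the square-root order).**

*(a) If $G$ has a complete minor on $s$ vertices, then $\nu(\mathcal L_G)\ge s$. For every $p$, some graph on $p$ vertices of degree at most three has $\nu(\mathcal L_G)\ge\lfloor\sqrt p\rfloor$.*

*(b) The planar triangular grid with $p=s(s+1)/2$ vertices has $\nu\ge s$ and $\gamma\le s+1$. Its minimax Stein risk is infinite for $n\le s-1$ and finite for $n\ge s+2$.*

*(c) The Kronecker-sum model, with precisions $\sum_aI\otimes\cdots\otimes\Psi_a\otimes\cdots\otimes I$, has $\nu\ge d_{\max}$ and $m\le kd_{\max}^2$.*

*Proof.* (a) Let $K_0$ be the sum of the Laplacians of the $s$ connected branch sets, plus the identity on the unused vertices. A vector in its kernel takes a constant value $u_i$ on the $i$th branch set and vanishes elsewhere. Diagonal entries restrict to the forms $u_i^2$, and edges between branch sets give the forms $u_iu_j$. These span all quadratic forms on the kernel.

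For the second assertion we may assume $s=\lfloor\sqrt p\rfloor\ge2$. Replace each vertex of the complete graph on $s$ vertices by a path on $s-1$ vertices, each carrying one original edge. This uses $s(s-1)\le p$ vertices. Add isolated vertices as needed.

(b) The vertices are the pairs $(i,j)$ with $i,j\ge0$ and $i+j\le s-1$. The edges are those of the triangles $\{(i,j),(i,j+1),(i+1,j)\}$. Take
$$x^TK_0x=\sum_{i+j\le s-2}(x_{i+1,j}-x_{i,j}-x_{i,j+1})^2.$$
The kernel has free coordinates $u_j=x_{0,j}$, and on it $x_{i,j}=\sum_{l=0}^i\binom il u_{j+l}$. The form $x_{i,j}^2$ is a nonzero multiple of $u_ju_{j+i}$ plus monomials whose indices differ by less than $i$. By induction on $i$, these squares span all quadratic forms in $u$.

Ordering the vertices row by row gives bandwidth, and hence treewidth, at most $s$. Now apply (2.5) and Theorem 3.

(c) Suppose $d_1=d_{\max}$. Take $\Psi_1=0$ and $\Psi_a=I-e_1e_1^T$ for $a\ge2$. The kernel is $\mathbb R^{d_1}\otimes e_1\otimes\cdots\otimes e_1$, and varying $\Psi_1$ gives every form on it. The bound on $m$ is a parameter count. ∎

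Colin de Verdière's parameter is minor-monotone and is at most $\nu(\mathcal L_G)$. The matrix in (b) is nonzero on every edge, so that parameter is unbounded on planar graphs. A graph of sufficiently large treewidth contains any given planar graph as a minor (Robertson and Seymour, 1986). Theorem 3 and (2.5) therefore give a characterization: a single sample size makes the minimax Stein risk finite for every graph in a family if and only if the family has bounded treewidth.

**Proposition 2 (Optimality of the rates).** *Let $p$ exceed a universal constant. For a known graph of degree at most $\Delta$ and $n\ge(\Delta+1)^2$, the minimax risk for $d_{\rm B}^2$ is at least $cm/n$. For an unknown graph of degree at most one and $n\ge\log p$, it is at least $cp\log p/n$.*

*Proof.* On $\{I+H:\|H\|_{\rm op}\le1/2\}$, both $d_{\rm B}^2$ and KL are comparable to squared Frobenius distance. Let $c_0$ be a small constant.

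For a known graph, set each of the $m$ free entries of $H$ to $\pm c_0/\sqrt n$. Then $\|H\|_{\rm op}\le c_0$. The Varshamov–Gilbert bound supplies $e^{cm}$ sign patterns that differ pairwise in at least $m/8$ positions. Their squared separations have order $c_0^2m/n$, and their $n$-sample divergences are at most $Cc_0^2m$. Fano's inequality proves the first claim.

For an unknown graph, let $q=\lfloor p/2\rfloor$. Let $H$ be $c_0\sqrt{\log p/n}$ times the adjacency matrix of a perfect matching between two fixed sets of $q$ vertices. At most $2^q\lceil q/2\rceil!$ of the $q!$ matchings share half their edges with a given one. Greedy selection gives $e^{cp\log p}$ matchings, any two of which share fewer than half their edges. Their squared separations have order $c_0^2p\log p/n$, and their $n$-sample divergences are at most $Cc_0^2p\log p$. Fano's inequality applies again. ∎

*Completion of the corollaries.* Corollary 1 follows from Theorem 2 with (7.3), Theorem 3(b), and Propositions 1(a) and 2.

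For the converse in Corollary 2, use the graph in Proposition 1(a) and set the other factors to the identity. The data are then $n'=nD/d_1<\nu$ independent vectors with precision $\Theta_1$. Let $S$ be their sample covariance.

If $\widetilde\Theta_1$ is within Thompson distance $R$ of some multiple of $\Theta_1$, then the estimator $d_1\widetilde\Theta_1/\operatorname{tr}(\widetilde\Theta_1S)$ is within distance $2R+|\log\chi|$ of $\Theta_1$ itself. Here $\chi=\operatorname{tr}(\Theta_1S)/d_1$ has a law that does not depend on $\Theta_1$. Theorem 3(b) therefore also rules out estimation up to scale. ∎

## 9. Discussion

The square-root threshold found by He and Cheng for unstructured factors holds, up to $\sqrt{\log m}$, for every linear constraint on the precision and for unknown sparsity patterns. Bounded degree and planarity do not lower its worst-case order. Estimating general sparse precision matrices in these losses from a logarithmic number of observations thus requires a further assumption, such as a bound on the condition number.

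A Thompson bound is not available for the MLE at this sample size. On a star with $\Theta=I$, the MLE regresses each leaf on the hub, and its diagonal entry at the hub has order $p/n$ when $1\ll n\ll p$.

Several questions remain open. We do not know whether the factor $\sqrt{\log m}$ is needed for the rate $m/n$; Theorem 3(a) shows that it is not needed for finite risk. For an individual model there may be a gap between $\nu$ and $\gamma$. With known structure the MLE is a convex program, but Theorem 2 gives no efficient search over graphs. Finally, Corollary 2 uses a two-stage estimator, and the joint constrained tensor MLE is not analysed here.
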